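\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\st}{\;:\;}
\newcommand{\sets}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\zeros}{\mathbf{0}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\pen}{pen}

\begin{document}

\title{Integral Dual Solutions Are Hard to Find\\ Even Under Total Dual Integrality\thanks{A $(\clubsuit)$ next to a statement means that its proof is deferred to the appendix.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Integral Dual Solutions Are Hard to Find}
\institute{}
\maketitle

\begin{abstract}
Let $E$ be a finite set, let $\sets \subseteq 2^E$, and let $\pi : \sets \rightarrow \Z_+$ be such that the system $y \geq 0$, $\sum_{e \in P} y_e \geq \pi_P$ for $P \in \sets$ is \emph{totally dual integral (TDI)}. Given integral capacities on $E$, we want to find an integral optimal dual solution, i.e., an integral packing of members of $\sets$ with maximum reward. This can be done in polynomial time when $\sets$ is listed explicitly. When only a separation oracle is available, the ellipsoid method yields the optimal value and a fractional optimal packing.

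We show that it is impossible in general to obtain the integral packing efficiently. Every randomized algorithm needs $2^{\Omega(|E|)}$ oracle calls, and the problem is NP-hard for systems with a polynomial-time separation routine. Both statements hold for unit capacities, polynomially bounded rewards, and systems in which every member of $\sets$ defines a facet. The same bounds apply to decomposing a lattice point in a $0/1$-polytope with the \emph{integer decomposition property}. For general polytopes with this property, decomposition is NP-hard even if the inequalities are listed explicitly and bounded denominators are allowed. Finally, optimal covers are NP-hard to find for implicitly given matrices with the \emph{integer round-up property}.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

For a set system $(E, \sets)$ with \emph{rewards} $\pi : \sets \rightarrow \Z_+$, consider the inequalities
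\begin{align}
\textstyle \sum_{e \in P} y_e \geq \pi_P \quad \forall\, P \in \sets, \qquad y \geq 0. \tag{$\star$}\label{eq:system}
\end{align}
Given \emph{capacities} $w \in \Z_+^E$, the dual of minimizing $\sum_{e \in E} w_e y_e$ subject to \eqref{eq:system} is
$$\textstyle \max \left\{ \sum_{P \in \sets} \pi_P x_P \st \sum_{P : e \in P} x_P \leq w_e \ \forall\, e \in E,\ x \geq 0 \right\}.$$
We call its feasible solutions \emph{packings}. The system \eqref{eq:system} is \emph{totally dual integral (TDI)} if an integral optimal packing exists for every $w \in \Z_+^E$~\cite{edmonds1977,hoffman1974}.

The family $\sets$ is typically of exponential size, so we access it through two oracles. The \emph{separation oracle} takes $y \in \mathbb{Q}^E$ and returns some $P \in \sets$ maximizing $\pi_P - \sum_{e \in P} y_e$. The \emph{value oracle} takes $P \subseteq E$ and returns $\pi_P$ or reports $P \notin \sets$. The question we settle is the following:
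\begin{quote}
\emph{If \eqref{eq:system} is TDI and given by these oracles, can an integral optimal packing be found in polynomial time?}
\end{quote}
The answer is no.

\subsection{Motivation}

Total dual integrality is the standard explanation for min-max theorems in combinatorial optimization~\cite{schrijver1986,schrijver2003}. For one side of such a theorem, it also provides an algorithm. A TDI system with integral right-hand side describes an integral polyhedron~\cite{edmonds1977}, so the ellipsoid method finds an integral optimal $y$~\cite{gls1981,gls1988}. The other side, however, is often the object of interest: a set of disjoint paths, a packing of arborescences, or a packing of cuts. Here the ellipsoid method only provides a fractional solution, and integral solutions have been obtained by a separate argument for each class of systems. It is natural to ask whether a single algorithm could replace these arguments.

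The same issue arises for the \emph{integer decomposition property (IDP)}~\cite{baum1978}. A polytope $D$ has this property if, for every $k \in \mathbb{N}$, each lattice point of $kD$ is a sum of $k$ lattice points of $D$. Algorithms that exploit the IDP, such as those of Onn~\cite{onn2015} for monoid decomposition and of Gajarsk\'y, Hlin\v{e}n\'y, Kouteck\'y, and Onn~\cite{gajarsky2017} for shifted optimization, assume a \emph{decomposition oracle} in addition to an oracle for separation or optimization. Our results show that a decomposition oracle cannot be derived from separation or linear optimization.

\subsection{Previous Results}

For TDI systems whose integral constraint matrix is listed explicitly, Chandrasekaran~\cite{chandrasekaran1981} showed how to find integral optimal dual solutions in polynomial time; see also \cite[Chapter~22]{schrijver1986}. Orlin~\cite{orlin1982} proved the corresponding result for covering problems with the integer round-up property of Baum and Trotter~\cite{baum1981}. The running time of both algorithms depends on the size of the matrix. This dependence is not forced by the size of the output: Cook, Fonlupt, and Schrijver~\cite{cook1986} showed that a TDI system of a full-dimensional polyhedron has integral optimal dual solutions whose support is linear in the number of variables.

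For implicitly given systems, Gr\"otschel, Lov\'asz, and Schrijver~\cite[Section~6.5]{gls1988} showed that separation suffices to compute a fractional optimal dual solution. They also turned such solutions into integral ones in important cases, notably for coloring perfect graphs~\cite{gls1981}. Algorithms for integral packings are further known for Hoffman's abstract flows~\cite{martens2008,mccormick1996} and for abstract cut packing~\cite{mccormick2011}. All of these use more structure than total dual integrality.

Known hardness results concern \emph{recognition}. Testing whether a system is TDI is coNP-complete~\cite{ding2008,pap2011}, and the complexity of testing the IDP for certain $0/1$-polytopes was recently studied by Qu and Lee~\cite{qu2026}. These results do not address the task of finding a solution once the property is promised, and the explicit case shows that recognition can be hard while this task is easy. To our knowledge, neither a general algorithm nor a lower bound was known for implicitly given systems.

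\subsection{Contribution and Structure of this Paper}

Throughout, we call a search problem with a promise \emph{NP-hard} if a polynomial-time algorithm that is correct on all instances keeping the promise would imply $\mathrm{P} = \mathrm{NP}$.

\paragraph{Totally Dual Integral Systems.}
In Section~\ref{sec:tdi}, we prove that finding an integral optimal packing in a TDI system \eqref{eq:system} takes $2^{\Omega(|E|)}$ oracle calls, and that it is NP-hard for systems whose oracles run in polynomial time.

The construction hides a witness among far-apart vertices of a cube. This is a familiar device from the lower bounds for matroid parity~\cite{jensen1982,lovasz1981} and for packing common bases~\cite{berczi2021}, and cubes with deleted vertices are studied in~\cite{angulo2015,cornuejols2016}. The new difficulty is that an integral optimum must exist for \emph{every} capacity vector, although the witness is only known to help with one of them. We resolve this by adding a family of easily found members. Pairs of these members can produce every load pattern except for exactly one, and the witness supplies the missing pattern.

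\paragraph{Integer Decomposition in $0/1$-Polytopes.}
In Section~\ref{sec:zero-one}, we derive the same bounds for writing a lattice point of $2D$ as a sum of two vertices of $D$, where $D$ is a $0/1$-polytope with the IDP that is given by an optimization oracle.

\paragraph{Explicitly Given Polytopes.}
In Section~\ref{sec:explicit}, we use a different construction to show that decomposition remains NP-hard when the polytope is given by a list of inequalities with bounded coefficients. This holds even if the decomposition may have denominators up to any fixed constant.

\paragraph{Integer Rounding.}
In Section~\ref{sec:rounding}, we show that Orlin's theorem does not extend to implicitly given matrices, unless $\mathrm{P} = \mathrm{NP}$.

\medskip

Our systems use non-constant rewards. We do not settle the special case $\pi \equiv 1$, i.e., that of clutters with the max-flow/min-cut property.

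\subsection{Notation and Preliminaries}

We write $[m]$ for $\{1, \dots, m\}$ and $y(S)$ for $\sum_{e \in S} y_e$. Distances between points or sets, denoted by $\dist$, are measured in the $\ell_1$-norm. Sums and multiples of sets are Minkowski sums and dilations. An \emph{integral box} is a product of nonempty closed intervals with integral endpoints. Working coordinate by coordinate, one sees that a sum of integral boxes is an integral box, and that each of its integral points is a sum of integral points of the summands.

Apart from the NP-hardness of satisfiability and the polynomial solvability of linear programming, we need only the following result.

\begin{theorem}[Dinur, Regev, and Smyth~\cite{dinur2005}]\label{thm:drs}
For every constant $c \geq 2$, it is NP-hard to find a coloring with $c$ colors and without monochromatic edges for a given $2$-colorable $3$-uniform hypergraph.
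\end{theorem}

\section{Totally Dual Integral Systems}
\label{sec:tdi}

We introduce the building blocks in Section~\ref{sec:fibers}. In Section~\ref{sec:system}, we define the system and state our main result. Section~\ref{sec:example} discusses unit capacities, and Section~\ref{sec:analysis} proves total dual integrality.

\subsection{Labels and Fibers}
\label{sec:fibers}

Fix $n \in \mathbb{N}$ and a set $A \subseteq \{0,1\}^n$ of \emph{witnesses}. Let $d := 3n$, and write $\hat{u} := (u,u,u) \in \{0,1\}^d$ for $u \in \{0,1\}^n$. We call $\hat{u}$ \emph{forbidden} if $u \notin A$, and define
$$C := \{\hat{u} \st u \in \{0,1\}^n\}, \qquad B := \{t \in \{0,1\}^d \st t \text{ is not forbidden}\}.$$
Any two forbidden points have distance at least $3$. In particular, all neighbors of a forbidden point in the cube belong to $B$.

Let $N := 2d+1$. To each \emph{sign} $s \in \{+,-\}$ and each \emph{label} $j \in \{0, \dots, N\}$ we assign a \emph{fiber} $F^s_j \subseteq \{0,1\}^d$ as follows:
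\begin{align*}
&F^+_0 := F^-_0 := \{0,1\}^d, \qquad F^+_1 := B, \qquad F^-_1 := C,\\
&F^+_{2i+a} := F^-_{2i+a} := \{t \in \{0,1\}^d \st t_i = a\} \qquad \text{for } i \in [d],\ a \in \{0,1\}.
\end{align*}
For $j \neq 1$, the set $\conv F^s_j$ is an integral box. The next lemma is the only place in the proof of total dual integrality where a witness is needed.

\begin{lemma}\label{lem:pairs}
If $A \neq \emptyset$, then every $z \in \{0,1,2\}^d$ lies in $F^+_j + F^-_j$ for some $j \in [N]$.
\end{lemma}
\begin{proof}
If $z_i = 2a$ for some $i \in [d]$ and $a \in \{0,1\}$, take $j = 2i+a$. Otherwise $z = \ones = \hat{u} + (\ones - \hat{u}) \in B + C$ for any $u \in A$. \qed
\end{proof}

The two fibers that are not boxes still interact well with boxes.

\begin{lemma}[$\clubsuit$]\label{lem:box}
Let $F \in \{B, C\}$, let $a \in \Z_+$, and let $Q \subseteq \R^d$ be an integral box. There are $t^1, \dots, t^a \in F$ with $\dist(t^1 + \dots + t^a, Q) = \dist(a \conv F, Q)$.
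\end{lemma}

\subsection{The System}
\label{sec:system}

The ground set is $E := \{e^+, e^-\} \cup \{v_1, \dots, v_N\} \cup \{f_1, \dots, f_d\}$, so that $|E| = 9n+3$. The family $\sets$ consists of all subsets of $E$ that contain exactly one of $e^+$ and $e^-$. We parameterize its members by a sign $s$, a \emph{label set} $J \subseteq [N]$, and a \emph{pattern} $t \in \{0,1\}^d$:
\begin{align*}
P(+,J,t) &:= \{e^+\} \cup \{v_j \st j \in J\} \cup \{f_i \st t_i = 1\},\\
P(-,J,t) &:= \{e^-\} \cup \{v_j \st j \in [N] \setminus J\} \cup \{f_i \st t_i = 1\}.
\end{align*}

The \emph{leader} of $J$ is $\lead(J) := \max(J \cup \{0\})$. Let $\omega_0 := -1$ and $\omega_j := 2j$ for $j \in [N]$, and define
$$\textstyle c(J) := \sum_{j \in J} \omega_j - \omega_{\lead(J)}.$$
Thus $c(J) \geq 0$, with equality if and only if $|J| = 1$. With $\Lambda := 2d+1$ and $M := \Lambda N(N+1) + d + 1$, the \emph{penalty} and the reward of $P = P(s,J,t)$ are
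$$\pen(P) := \Lambda\, c(J) + \dist\big(t, F^s_{\lead(J)}\big), \qquad \pi_P := M|P| - \pen(P).$$
We have $0 \leq \pen(P) \leq M-1$. Hence the rewards are positive integers of size $\mathcal{O}(|E|^4)$. We denote the resulting system \eqref{eq:system} by $\Sigma(A)$.

\begin{lemma}[$\clubsuit$]\label{lem:oracle}
A call to the separation oracle or to the value oracle of $\Sigma(A)$ can be answered in polynomial time, using at most one query of the form ``is $u \in A$?''. Moreover, the inequality of every $P \in \sets$ defines a facet.
\end{lemma}

\begin{theorem}\label{thm:tdi}
If $A \neq \emptyset$, then $\Sigma(A)$ is TDI.
\end{theorem}

These two statements, together with a look at unit capacities, give our main result.

\begin{theorem}\label{thm:main}
Consider the problem of finding an integral optimal packing for $w = \ones$ in a TDI system \eqref{eq:system} whose rewards are bounded by $\mathcal{O}(|E|^4)$ and in which every member defines a facet.
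\begin{enumerate}[label=\textup{(}\alph*\textup{)},leftmargin=*]
\item Every randomized algorithm that solves each instance with $|E| = 9n+3$ with probability at least $1/2$ makes at least $2^{n-1} - 1$ oracle calls in the worst case.
\item There is a class of instances with polynomial-time separation and value oracles on which the problem is NP-hard.
\end{enumerate}
\end{theorem}

\subsection{Unit Capacities (Proof of Theorem~\ref{thm:main})}
\label{sec:example}

We begin with an observation on arbitrary capacities $w \in \Z_+^E$. Let $k^s := w_{e^s}$ and $k := k^+ + k^-$, and let $\bar{w}_e := \min \{w_e, k\}$ for $e \in E$. A packing $x$ is \emph{full} if $\sum_{P : e \in P} x_P = \bar{w}_e$ for all $e \in E$. We write $\pen(x) := \sum_{P \in \sets} \pen(P)\, x_P$.

\begin{lemma}\label{lem:full}
The optimal packings are exactly the full packings of minimum penalty.
\end{lemma}
\begin{proof}
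Let $x$ be optimal. The set $\{e^s\}$ is a member with positive reward, so the capacities of $e^+$ and $e^-$ are exhausted. Hence $\sum_{P} x_P = k$. Suppose that some other element $e$ has load less than $\bar{w}_e$. Then some $P$ with $x_P > 0$ does not contain $e$. Shifting a small amount from $P$ to $P \cup \{e\}$ preserves feasibility and increases the reward, because $\pi_{P \cup \{e\}} - \pi_P \geq M - (M-1) > 0$. So $x$ is full. The lemma follows because every full packing $x$ has reward $M\bar{w}(E) - \pen(x)$. \qed
\end{proof}

Now let $w = \ones$. Assigning $1/2$ to each of the four members $P(\pm,\{2\},\zeros)$ and $P(\pm,\{3\},\ones)$ gives a full packing of penalty $0$. A half-integral optimum is therefore known without any oracle call. Integral optima are different.

\begin{lemma}\label{lem:witness}
Every integral optimal packing for $w = \ones$ consists of the members $P(+,\{1\},\hat{u})$ and $P(-,\{1\},\ones - \hat{u})$ for some $u \in A$.
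\end{lemma}
\begin{proof}
Such a packing is full and has penalty $0$. It thus consists of two members $P(+,J^+,t^+)$ and $P(-,J^-,t^-)$ that partition $E$. This means $J^+ = J^-$ and $t^+ + t^- = \ones$. As the penalty is $0$, we have $J^+ = \{j\}$ for some $j \in [N]$, and $t^s \in F^s_j$ for both signs. For $j \geq 2$, the two patterns would agree in a coordinate. So $j = 1$. Then $t^- \in C$ implies $t^+ \in B \cap C = \{\hat{u} \st u \in A\}$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
For (a), choose $u \in \{0,1\}^n$ uniformly at random and let $A = \{u\}$. By Lemma~\ref{lem:oracle} and Theorem~\ref{thm:tdi}, the system $\Sigma(A)$ is a valid instance. By Lemmas~\ref{lem:oracle} and~\ref{lem:witness}, an algorithm with at most $T$ oracle calls yields a procedure that finds $u$ with probability at least $1/2$ after at most $T$ membership queries. Any such procedure succeeds with probability at most $(T+1)/2^n$. Hence $T \geq 2^{n-1} - 1$.

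For (b), let $A$ be the set of satisfying assignments of a Boolean formula. Both oracles run in time polynomial in the size of the formula. Given a polynomial-time algorithm for the problem, we run it on $\Sigma(A)$ up to its time bound and check whether its output encodes a satisfying assignment. By Theorem~\ref{thm:tdi} and Lemma~\ref{lem:witness}, this happens if and only if the formula is satisfiable. \qed
\end{proof}

\subsection{Analysis (Proof of Theorem~\ref{thm:tdi})}
\label{sec:analysis}

For the rest of this section, fix $A \neq \emptyset$ and $w \in \Z_+^E$. We first bound the penalty of any full packing from below by a function of a few aggregate quantities (Lemma~\ref{lem:lower}). We then describe the minimizers of this function (Lemmas~\ref{lem:structure} and~\ref{lem:integral}) and construct an integral full packing that attains the minimum (Lemma~\ref{lem:construct}). By Lemma~\ref{lem:full}, this packing is optimal, which proves the theorem.

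For $j \in [N]$, let
$$\xi^+_j := \max\{\bar{w}_{v_j} - k^-,\, 0\} \quad \text{and} \quad \xi^-_j := \max\{k^- - \bar{w}_{v_j},\, 0\}.$$
These are integers with $\xi^s_j \leq k^s$, and at most one of the two is positive. Let further $\tau := (\bar{w}_{f_1}, \dots, \bar{w}_{f_d}) \in \{0, \dots, k\}^d$.

A \emph{profile} $(\gamma, \kappa)$ consists of nonnegative reals $\gamma_j$ for $j \in [N]$ and $\kappa^s_j$ for $s \in \{+,-\}$ and $j \in \{0, \dots, N\}$, such that
$$\textstyle \sum_{j=0}^N \kappa^s_j = k^s \quad \text{and} \quad \kappa^s_j \leq \xi^s_j + \gamma_j \qquad \text{for all } s \text{ and all } j \in [N].$$
For $j \in [N]$, we call $(s,j)$ \emph{tight} if $\kappa^s_j = \xi^s_j + \gamma_j$. Define
\begin{align*}
c(\gamma,\kappa) &:= \textstyle \sum_{s} \Big( \sum_{j=1}^N \omega_j (\xi^s_j + \gamma_j) - \sum_{j=0}^N \omega_j \kappa^s_j \Big),\\
K(\kappa) &:= \textstyle \sum_s \sum_{j=0}^N \kappa^s_j \conv F^s_j,\\
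\Phi(\gamma,\kappa) &:= \Lambda\, c(\gamma,\kappa) + \dist(\tau, K(\kappa)).
\end{align*}

\begin{lemma}\label{lem:lower}
For every full packing $x$, there is a profile with $\Phi(\gamma,\kappa) \leq \pen(x)$.
\end{lemma}
\begin{proof}
Let $\alpha^s_j$ be the total $x$-weight of the members with sign $s$ whose label set contains $j$. Let $\kappa^s_j$ be the total weight of those with sign $s$ and leader $j$. The load of $v_j$ is $\alpha^+_j + k^- - \alpha^-_j = \bar{w}_{v_j}$. Hence $\alpha^s_j = \xi^s_j + \gamma_j$ for $\gamma_j := \min\{\alpha^+_j, \alpha^-_j\}$. So $(\gamma,\kappa)$ is a profile, and $c(\gamma,\kappa)$ is the $x$-weighted sum of the values $c(J)$.

The $x$-weighted sum of the patterns is $\tau$. Replacing each pattern by a nearest point of $F^s_{\lead(J)}$ turns this sum into a point of $K(\kappa)$. Therefore $\dist(\tau, K(\kappa))$ is at most the $x$-weighted sum of the values $\dist(t, F^s_{\lead(J)})$. \qed
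\end{proof}

The function $\Phi$ is continuous, $\kappa$ is bounded, and $\Phi$ tends to infinity with $\gamma$. So there is a profile minimizing $\Phi$. We fix such a profile $(\gamma,\kappa)$.

\begin{lemma}\label{lem:structure}
The profile $(\gamma,\kappa)$ has the following properties:
\begin{enumerate}[label=\textup{(}\alph*\textup{)},leftmargin=*]
\item If $\kappa^s_i > 0$ and $0 \leq i < j \leq N$, then $(s,j)$ is tight.
\item If $\gamma \neq 0$, then $(s,i)$ is tight for all $s$ and all $i \in [N]$.
\item $\kappa^+_0 = 0$ or $\kappa^-_0 = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{shift} from $i$ to $j$ for sign $s$ decreases $\kappa^s_i$ and increases $\kappa^s_j$ by a small $\varepsilon > 0$. It changes $c(\gamma,\kappa)$ by $(\omega_i - \omega_j)\varepsilon$. As all fibers lie in $[0,1]^d$, it increases $\dist(\tau, K(\kappa))$ by at most $d\varepsilon$. Since $\Lambda > 2d$, we contradict minimality whenever we obtain a profile with at most two shifts while decreasing $c(\gamma,\kappa)$ by at least $\varepsilon$.

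If (a) fails, shift from $i$ to $j$ for sign $s$. This decreases $c(\gamma,\kappa)$ by at least $2\varepsilon$.

If (b) fails, let $\gamma_j > 0$ and suppose that $(s,i)$ is not tight. Decrease $\gamma_j$ by $\varepsilon$, which decreases $c(\gamma,\kappa)$ by $2\omega_j\varepsilon$. If $(s,j)$ was tight, then $i \neq j$, and we restore feasibility by shifting from $j$ to $i$ for sign $s$. Whether or not this shift is needed, the cost for sign $s$ is at most $(\omega_j - 2)\varepsilon$, because $\omega_i, \omega_j \geq 2$. If $j$ was tight for the other sign, we shift from $j$ to $0$ for that sign, at cost $(\omega_j + 1)\varepsilon$. In total, $c(\gamma,\kappa)$ decreases by at least $\varepsilon$.

If (c) fails, increase $\gamma_1$ by $\varepsilon$ and shift from $0$ to $1$ for both signs. This changes $c(\gamma,\kappa)$ by $2\omega_1\varepsilon - 2(\omega_1 + 1)\varepsilon = -2\varepsilon$. \qed
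\end{proof}

Let $\rho := \sum_{j \in [N]} \gamma_j$. Let $\mu^s_0 := \kappa^s_0$, and let $\mu^s_j := \kappa^s_j - \gamma_j$ for $j \in [N]$. Then $\rho + \sum_{j=0}^N \mu^s_j = k^s$ for both signs, and $\mu^s_j \leq \xi^s_j$ for $j \in [N]$.

\begin{lemma}\label{lem:integral}
The numbers $\rho$ and $\mu^s_j$ are nonnegative integers.
\end{lemma}
\begin{proof}
First suppose $\gamma = 0$, so that $\rho = 0$ and $\mu = \kappa$. If $k^s > 0$, let $i$ be minimal with $\kappa^s_i > 0$. Lemma~\ref{lem:structure}(a) gives $\kappa^s_j = \xi^s_j \in \Z$ for all $j > i$. Then $\kappa^s_i$ is integral as well, because the entries sum to $k^s$.

Now suppose $\gamma \neq 0$. Lemma~\ref{lem:structure}(b) gives $\mu^s_j = \xi^s_j$ for all $j \in [N]$. Hence $\rho + \kappa^s_0$ is an integer for both signs. By Lemma~\ref{lem:structure}(c), so are $\rho$, $\kappa^+_0$, and $\kappa^-_0$. \qed
\end{proof}

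The individual values $\gamma_j$ may be fractional. The final step uses only their sum, and redistributes it among the labels by means of Lemma~\ref{lem:pairs}.

\begin{lemma}\label{lem:construct}
There is an integral full packing $x$ with $\pen(x) \leq \Phi(\gamma,\kappa)$.
\end{lemma}
\begin{proof}
We construct a list of $k$ members, possibly with repetitions, in three steps. Let $\delta := \dist(\tau, K(\kappa))$.

\emph{Leaders and preliminary patterns.}
Since $\mu^s_1 \leq \xi^s_1$, at most one of $\mu^+_1$ and $\mu^-_1$ is positive. So $\sum_s \mu^s_1 \conv F^s_1 = a \conv F$ for some $a \in \Z_+$ and $F \in \{B,C\}$. The set
$$\textstyle Q := [0,2\rho]^d + \sum_s \sum_{j \neq 1} \mu^s_j \conv F^s_j$$
is an integral box by Lemma~\ref{lem:integral}, and $K(\kappa) \subseteq a \conv F + Q$. Apply Lemma~\ref{lem:box} to the integral box $\tau - Q$. This gives $t^1, \dots, t^a \in F$ and an integral point $z \in Q$ with
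$$\dist(t^1 + \dots + t^a + z,\ \tau) \leq \delta.$$
Write $z$ as a sum of $\rho$ points of $\{0,1,2\}^d$ and of $\mu^s_j$ points of $F^s_j$ for each $s$ and each $j \neq 1$.

Together with $t^1, \dots, t^a$, we now have $\mu^s_j$ points of $F^s_j$ for every $s$ and $j$. For each of them, create a member with this pattern, with sign $s$, and with label set $\{j\}$, or $\emptyset$ if $j = 0$. By Lemma~\ref{lem:pairs}, each of the $\rho$ remaining points equals $t^+ + t^-$ with $t^s \in F^s_j$ for some $j \in [N]$. For each of these points, create the \emph{pair} of members $P(+,\{j\},t^+)$ and $P(-,\{j\},t^-)$. We have created $k^s$ members of sign $s$, and every pattern lies in the fiber of its leader.

\emph{Correcting the patterns.}
The sum of the $k$ patterns has distance at most $\delta$ from $\tau \in \{0, \dots, k\}^d$. We can therefore make it equal to $\tau$ by flipping at most $\delta$ entries in total. Afterwards, the distances of the patterns from the fibers of their leaders sum to at most $\delta$.

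\emph{Completing the label sets.}
Consider $s$ and $j \in [N]$ with $\mu^s_j < \xi^s_j$. Then $(s,j)$ is not tight. Lemma~\ref{lem:structure}(b) gives $\gamma = 0$, so there are no pairs. By Lemma~\ref{lem:structure}(a), no member of sign $s$ has a leader smaller than $j$. Hence $k^s - \mu^s_j \geq \xi^s_j - \mu^s_j$ members of sign $s$ have a leader larger than $j$. We add $j$ to the label sets of $\xi^s_j - \mu^s_j$ of them. This does not change any leader.

Let $\gamma'_j$ be the number of pairs with label $j$. Exactly $\xi^s_j + \gamma'_j$ members of sign $s$ now have $j$ in their label set. The load of $v_j$ is therefore $\xi^+_j + k^- - \xi^-_j = \bar{w}_{v_j}$, and the members form a full packing. Their values $c(J)$ sum to
$$\textstyle \sum_s \Big( \mu^s_0 + \sum_{j=1}^N \omega_j (\xi^s_j - \mu^s_j) \Big) = c(\gamma,\kappa).$$
The total penalty is thus at most $\Lambda\, c(\gamma,\kappa) + \delta = \Phi(\gamma,\kappa)$. \qed
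\end{proof}

\section{Integer Decomposition in $0/1$-Polytopes}
\label{sec:zero-one}

An \emph{optimization oracle} for a polytope returns a vertex maximizing a given linear function. For $0/1$-polytopes, it is polynomially equivalent to a separation oracle~\cite{gls1988}. Let $D(A) \subseteq [0,1]^E$ be the convex hull of the incidence vectors of all members of $\sets$ with penalty $0$.

\begin{theorem}\label{thm:zero-one}
Let $D \subseteq [0,1]^E$ be a $0/1$-polytope with the IDP and with $\ones \in 2D$, given by an optimization oracle. Writing $\ones$ as a sum of two vertices of $D$ requires $2^{\Omega(|E|)}$ oracle calls, also for randomized algorithms with success probability $1/2$. There is a class of such polytopes with a polynomial-time optimization oracle on which the problem is NP-hard.
\end{theorem}
\begin{proof}
Let $A \neq \emptyset$ and let $w \in kD(A) \cap \Z^E$. Then $w_{e^+} + w_{e^-} = k$ and $\bar{w} = w$, and there is a fractional full packing of penalty $0$. By Lemma~\ref{lem:full} and Theorem~\ref{thm:tdi}, there is also an integral one. It expresses $w$ as a sum of $k$ vertices. So $D(A)$ has the IDP.

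The half-integral packing from Section~\ref{sec:example} shows $\ones \in 2D(A)$. By Lemma~\ref{lem:witness}, any decomposition of $\ones$ into two vertices reveals a witness.

To optimize over $D(A)$, it suffices to maximize a linear function over each fiber $F^s_j$ with $j \in [N]$. This is immediate except for $B$. For $B$, we compute a maximizer over $\{0,1\}^d$ and, if it is forbidden, replace it by its best neighbor. This is correct because flipping further coordinates of a maximizer cannot increase the objective, and it takes at most one query to $A$. Both bounds now follow as in the proof of Theorem~\ref{thm:main}. \qed
\end{proof}

\section{Explicitly Given Polytopes}
\label{sec:explicit}

For a polytope given by a list of inequalities, the candidates for a decomposition are its lattice points, of which there can still be exponentially many. We show that having the inequalities at hand does not make decomposition tractable. A \emph{$1/j$-integral decomposition} of a point $z \in 2D$ is a representation of $jz$ as a sum of $2j$ lattice points of $D$.

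\begin{theorem}\label{thm:explicit}
For every constant $L \in \mathbb{N}$, the following problem is NP-hard. Given a system of linear inequalities with integral coefficients of absolute value at most $3(L+1)$ that describes a polytope $D$ with the IDP, and given an integral point $z \in 2D$, find a $1/j$-integral decomposition of $z$ for some $j \in [L]$.
\end{theorem}

Let $q := L+1$, and let $H = (V, \mathcal{T})$ be a $3$-uniform hypergraph. We use variables $r_v, b_v$ for $v \in V$, standing for red and blue, and $\alpha_T, \beta_T$ for $T \in \mathcal{T}$. Let $D_H$ be the polytope defined by
\begin{align*}
r_v, b_v \geq 0, \qquad r_v + b_v \leq 1 & \qquad \forall\, v \in V,\\
0 \leq \alpha_T \leq 3 - r(T), \qquad 0 \leq \beta_T \leq 3 - b(T) & \qquad \forall\, T \in \mathcal{T}.
\end{align*}
We consider $D_H$ with respect to the lattice $\Gamma$ in which $r$ and $b$ are integral and
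$$(\alpha_T, \beta_T) \in \Z^2 + \Z \cdot (1/q, 1/q) \qquad \forall\, T \in \mathcal{T}.$$
Refining a lattice in this way is a classical source of non-decomposable points, as in Reeve's tetrahedra~\cite{reeve1957}. Replacing each pair $(\alpha_T, \beta_T)$ by $(q\alpha_T, \alpha_T - \beta_T)$ turns $\Gamma$ into the standard lattice. After multiplication by $q$, the inequalities then have integral coefficients of absolute value at most $3q$.

\begin{lemma}\label{lem:explicit-idp}
If $H$ is $2$-colorable, then $D_H$ has the IDP with respect to $\Gamma$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a red/blue coloring without monochromatic edges, and let $(r,b,\alpha,\beta) \in kD_H \cap \Gamma$. Write $(r,b)$ as a sum of $k$ partial colorings $(r^h, b^h)$, i.e., of $0/1$-vectors with $r^h_v + b^h_v \leq 1$. Do this in such a way that the first partial coloring agrees with $\varphi$ at every vertex $v$ with $r_v \geq 1$ and $b_v \geq 1$.

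It remains to distribute $(\alpha_T, \beta_T)$ for each $T \in \mathcal{T}$. Summand $h$ has the integral capacities $3 - r^h(T)$ and $3 - b^h(T)$, and the totals of these capacities are at least $\alpha_T$ and $\beta_T$, respectively. If $\alpha_T$ and $\beta_T$ are integral, we distribute them greedily.

Otherwise they have a common fractional part $\theta > 0$. In particular, both are positive, so $r(T) < 3k$ and $b(T) < 3k$. We claim that some summand has both capacities at least $1$. If not, each partial coloring makes $T$ entirely red or entirely blue, and by the two strict inequalities both cases occur. Then $r_v, b_v \geq 1$ for all $v \in T$. So the first partial coloring agrees with $\varphi$ on $T$ and does not make $T$ monochromatic, a contradiction.

Assign $(\theta, \theta)$ to this summand and reduce both of its capacities by $1$. The remaining capacities are integral, with totals at least $\lfloor \alpha_T \rfloor$ and $\lfloor \beta_T \rfloor$. We distribute these two integers greedily. \qed
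\end{proof}

\begin{proof}[Theorem~\ref{thm:explicit}]
Let $H$ be $2$-colorable. Let $z_H \in 2D_H \cap \Gamma$ be the point with $r = b = \ones$ and $\alpha_T = \beta_T = 1/q$ for all $T$. Suppose that $jz_H$ is a sum of $2j$ points of $D_H \cap \Gamma$ for some $j \in [L]$. Every summand has $r_v + b_v = 1$ for all $v$, and so defines a red/blue coloring of $V$.

Let $T \in \mathcal{T}$. As $j/q \notin \Z$, some summand has $\alpha_T \notin \Z$, and hence $\alpha_T, \beta_T > 0$. This summand satisfies $r(T) < 3$ and $b(T) < 3$, so it uses both colors on $T$. Assigning to each vertex the tuple of its $2j$ colors thus gives a coloring of $H$ with at most $4^L$ colors and without monochromatic edges. The theorem follows from Lemma~\ref{lem:explicit-idp} and Theorem~\ref{thm:drs}. \qed
\end{proof}

\section{Integer Rounding}
\label{sec:rounding}

Let $W$ be a nonnegative integral matrix without zero rows. It has the \emph{integer round-up property}~\cite{baum1981} if, for every nonnegative integral vector $w$, the value of the covering problem
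$$\min \{\ones^{\top} x \st Wx \geq w,\ x \geq 0,\ x \text{ integral}\}$$
equals the value of its linear relaxation, rounded up. A \emph{pricing oracle} returns a column of $W$ maximizing a given linear function. With such an oracle, the ellipsoid method solves the relaxation and hence determines the optimal value of the covering problem. Unlike in the explicit case~\cite{orlin1982}, it does not lead to an optimal solution.

\begin{theorem}[$\clubsuit$]\label{thm:rounding}
There is a class of matrices with entries in $\{0, \dots, 6\}$, with the integer round-up property and with a polynomial-time pricing oracle, for which finding an optimal integral cover is NP-hard. This holds even when the optimal value is $2$.
\end{theorem}

The columns are the lattice points of $D_H$ for $q = 2$. We write them in coordinates in which every integral box that meets a dilation of the polytope does so in a lattice point.

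\begin{thebibliography}{99}

\bibitem{angulo2015} Angulo, G., Ahmed, S., Dey, S.S., Kaibel, V.: Forbidden vertices. Mathematics of Operations Research 40, 350--360 (2015)

\bibitem{baum1978} Baum, S., Trotter, L.E.: Integer rounding and polyhedral decomposition for totally unimodular systems. In: Optimization and Operations Research, pp. 15--23. Springer (1978)

\bibitem{baum1981} Baum, S., Trotter, L.E.: Integer rounding for polymatroid and branching optimization problems. SIAM Journal on Algebraic and Discrete Methods 2, 416--425 (1981)

\bibitem{berczi2021} B\'erczi, K., Schwarcz, T.: Complexity of packing common bases in matroids. Mathematical Programming 188, 1--18 (2021)

\bibitem{chandrasekaran1981} Chandrasekaran, R.: Polynomial algorithms for totally dual integral systems and extensions. Annals of Discrete Mathematics 11, 39--51 (1981)

\bibitem{cook1986} Cook, W., Fonlupt, J., Schrijver, A.: An integer analogue of Carath\'eodory's theorem. Journal of Combinatorial Theory, Series B 40, 63--70 (1986)

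\bibitem{cornuejols2016} Cornu\'ejols, G., Lee, D.: On some polytopes contained in the 0,1 hypercube that have a small Chv\'atal rank. In: IPCO 2016, LNCS 9682, pp. 300--311 (2016)

\bibitem{ding2008} Ding, G., Feng, L., Zang, W.: The complexity of recognizing linear systems with certain integrality properties. Mathematical Programming 114, 321--334 (2008)

\bibitem{dinur2005} Dinur, I., Regev, O., Smyth, C.: The hardness of 3-uniform hypergraph coloring. Combinatorica 25, 519--535 (2005)

\bibitem{edmonds1977} Edmonds, J., Giles, R.: A min-max relation for submodular functions on graphs. Annals of Discrete Mathematics 1, 185--204 (1977)

\bibitem{gajarsky2017} Gajarsk\'y, J., Hlin\v{e}n\'y, P., Kouteck\'y, M., Onn, S.: Parameterized shifted combinatorial optimization. arXiv:1702.06844 (2017)

\bibitem{gls1981} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: The ellipsoid method and its consequences in combinatorial optimization. Combinatorica 1, 169--197 (1981)

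\bibitem{gls1988} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization. Springer (1988)

\bibitem{hoffman1974} Hoffman, A.J.: A generalization of max flow--min cut. Mathematical Programming 6, 352--359 (1974)

\bibitem{jensen1982} Jensen, P.M., Korte, B.: Complexity of matroid property algorithms. SIAM Journal on Computing 11, 184--190 (1982)

\bibitem{lovasz1981} Lov\'asz, L.: The matroid matching problem. In: Algebraic Methods in Graph Theory, pp. 495--517. North-Holland (1981)

\bibitem{martens2008} Martens, M., McCormick, S.T.: A polynomial algorithm for weighted abstract flow. In: IPCO 2008, pp. 97--111 (2008)

\bibitem{mccormick1996} McCormick, S.T.: A polynomial algorithm for abstract maximum flow. In: SODA 1996, pp. 490--497 (1996)

\bibitem{mccormick2011} McCormick, S.T., Peis, B.: A primal-dual algorithm for weighted abstract cut packing. In: IPCO 2011, pp. 324--335 (2011)

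\bibitem{onn2015} Onn, S.: Huge tables and multicommodity flows are fixed parameter tractable via unimodular integer Carath\'eodory. arXiv:1511.03403 (2015)

\bibitem{orlin1982} Orlin, J.B.: A polynomial algorithm for integer programming covering problems satisfying the integer round-up property. Mathematical Programming 22, 231--235 (1982)

\bibitem{pap2011} Pap, J.: Recognizing conic TDI systems is hard. Mathematical Programming 128, 43--48 (2011)

\bibitem{qu2026} Qu, Y., Lee, J.: Arithmetic universality and integer decomposition in disjunctions of three staircase simplices. arXiv:2611.21345 (2026)

\bibitem{reeve1957} Reeve, J.E.: On the volume of lattice polyhedra. Proceedings of the London Mathematical Society (3) 7, 378--395 (1957)

\bibitem{schrijver1986} Schrijver, A.: Theory of Linear and Integer Programming. Wiley (1986)

\bibitem{schrijver2003} Schrijver, A.: Combinatorial Optimization: Polyhedra and Efficiency. Springer (2003)

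\end{thebibliography}

\appendix

\section{Totally Dual Integral Systems (Missing Proofs from Section~\ref{sec:tdi})}

\subsection{Proof of Lemma~\ref{lem:box} (Fibers and Boxes)}

The case $a = 0$ is trivial, so let $a \geq 1$. Write $\dist(z,Q) = \sum_{i \in [d]} g_i(z_i)$, where $g_i$ is the distance to the $i$th interval of $Q$. Each $g_i$ is convex and piecewise linear, with integral breakpoints and slopes in $\{-1,0,1\}$. Any sum of $a$ points of $F$ lies in $a \conv F$, so we only need to prove ``$\leq$''.

\paragraph{The case $F = C$.}
We have $a \conv C = \{(z,z,z) \st z \in [0,a]^n\}$. On this set, the distance to $Q$ is a sum of $n$ univariate piecewise linear functions with integral breakpoints. It is therefore minimized at an integral $z$, and such a $z$ is a sum of $a$ points of $\{0,1\}^n$.

\paragraph{The case $F = B$.}
Choose $t^1, \dots, t^a \in \{0,1\}^d$ so that their sum $\sigma$ minimizes $\dist(\sigma, Q)$ and, subject to this, so that the number $\nu$ of forbidden $t^h$ is minimum. Each $\sigma_i$ minimizes $g_i$ over $\{0, \dots, a\}$, and hence over $[0,a]$. If $\nu = 0$, we are done, because $a \conv B \subseteq [0,a]^d$.

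Suppose that $t^1$ is forbidden. By reflecting coordinates of the cube, and reflecting $Q$ accordingly, we may assume $t^1 = \zeros$. Forbidden points still have pairwise distance at least $3$.

We claim that no $t^h$ has two nonzero entries. Suppose that $t^h_i = t^h_{i'} = 1$ with $i \neq i'$. The two points obtained from $t^h$ by setting entry $i$ or entry $i'$ to $0$ have distance $2$. So one of them, say the first, is not forbidden. Exchange the $i$th entries of $t^1$ and $t^h$. This preserves $\sigma$, and afterwards neither of the two points is forbidden. This contradicts the minimality of $\nu$.

Each $t^h$ is thus either $\zeros$ or a unit vector, and unit vectors are not forbidden. Hence $\sum_i \sigma_i = a - \nu$. For every $i \in [d]$, we have $g_i(\sigma_i + 1) > g_i(\sigma_i)$, since otherwise setting $t^1_i := 1$ would decrease $\nu$ without increasing the distance. So $g_i$ has slope $1$ to the right of $\sigma_i$. As $\sigma_i$ minimizes $g_i$ over $[0,a]$, we obtain
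$$g_i(z_i) \geq g_i(\sigma_i) + z_i - \sigma_i \qquad \forall\, z_i \in [0,a].$$
Every $z \in a \conv B$ satisfies $\sum_i z_i \geq a$, because $\zeros \notin B$. Summing over $i$ gives
$$\dist(z, Q) \geq \dist(\sigma, Q) + \nu.$$
Finally, replace each of the $\nu$ copies of $\zeros$ by a unit vector. This yields $a$ points of $B$ whose sum has distance at most $\dist(\sigma, Q) + \nu$ from $Q$. \qed

\subsection{Proof of Lemma~\ref{lem:oracle} (Oracles and Facets)}

\paragraph{Values.}
We have $\dist(t,B) = 1$ if $t$ is forbidden and $\dist(t,B) = 0$ otherwise. Deciding which case applies takes at most one query. All other terms in $\pi_P$ do not depend on $A$ and are easy to compute.

\paragraph{Separation.}
We need to maximize $\sum_{e \in P} (M - y_e) - \pen(P)$. We enumerate the sign $s$ and the leader $j$. Once they are fixed, the objective splits into a function of $J$ and a function of $t$.

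The function of $J$ is linear in the decisions whether to include the labels in $[j-1]$, so these decisions can be made independently. The function of $t$ has the form $\ell(t) - \dist(t, F^s_j)$ with $\ell$ linear. For $j \neq 1$, it is separable over the coordinates. For $F^s_j = C$, it is separable over the $n$ triples of coordinates.

For $F^s_j = B$, let $t^*$ maximize $\ell$ over $\{0,1\}^d$, and let $t'$ be a neighbor of $t^*$ with largest $\ell$-value. Then $\ell(t) \leq \ell(t')$ for all $t \neq t^*$. We test whether $t^*$ is forbidden, using at most one query. If it is not, then $t^*$ is optimal. If it is, then $t' \in B$, and the better of $t^*$ and $t'$ is optimal.

\paragraph{Facets.}
The polyhedron defined by $\Sigma(A)$ is full-dimensional. It therefore suffices to find, for each $P \in \sets$, a point $y \geq 0$ that violates only the inequality of $P$.

Let $s$ be the sign of $P$. Set $y_{e^s} := \pi_P - 1/2$, and give the other element of $\{e^+, e^-\}$ the value $M|E|$. For all remaining elements, set $y_e := 0$ if $e \in P$ and $y_e := 2M$ if $e \notin P$. Then $y(P) < \pi_P$, while the inequalities of all members with the other sign hold. For a member $P' \neq P$ with sign $s$, we have
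\begin{align*}
\pi_{P'} - y(P') &\leq M|P' \setminus P| - M|P \setminus P'| + (M-1) + \tfrac{1}{2} - 2M|P' \setminus P|\\
&= M - \tfrac{1}{2} - M|P \mathbin{\triangle} P'| \;<\; 0. \tag*{\qed}
\end{align*}

\section{Integer Rounding (Proof of Theorem~\ref{thm:rounding})}

Let $H$ be a $2$-colorable $3$-uniform hypergraph, and consider $D_H$ and $\Gamma$ for $q = 2$. For a point $(r,b,\alpha,\beta) \in kD_H$, define
$$g_T := \alpha_T + \beta_T \quad \text{and} \quad h_T := \alpha_T - \beta_T + 3k.$$
Both numbers lie in $[0,6k]$. The point belongs to $\Gamma$ if and only if $r$, $b$, $g$, and $h$ are integral. Let
$$\psi_k(r,b,\alpha,\beta) := (r,\ b,\ g,\ 6k\ones - g,\ h,\ 6k\ones - h).$$
This map is linear in $k$ and the point jointly. Let $W$ be the matrix whose columns are the images of $D_H \cap \Gamma$ under $\psi_1$. Its entries lie in $\{0, \dots, 6\}$, and it has no zero row.

\paragraph{Pricing.}
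By Lemma~\ref{lem:explicit-idp}, the polytope $D_H$ has the IDP. Applied to a multiple of a vertex that lies in $\Gamma$, this shows that the vertex itself lies in $\Gamma$. Pricing thus amounts to solving a linear program over $D_H$.

\paragraph{The round-up property.}
Let $w$ be a nonnegative integral vector with a fractional cover of value at most $k \in \mathbb{N}$. We must find an integral cover of value at most $k$. After increasing the cover, we may assume that its value is exactly $k$. So there is a point $p \in kD_H$ with $\psi_k(p) \geq w$. Decrease the coordinates $r$ and $b$ of $p$ to the corresponding entries of $w$. The point stays in $kD_H$, and $r$ and $b$ are now integral.

Fix $T \in \mathcal{T}$. For the given $r$ and $b$, the pairs $(g_T, h_T)$ allowed by $kD_H$ form a possibly degenerate rectangle. It has integral corners and is bounded by lines of the form $g_T \pm h_T = \lambda$ with $\lambda \in \Z$. The condition $\psi_k(p) \geq w$ restricts $(g_T, h_T)$ to an integral box.

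The intersection of the rectangle and the box is nonempty. Each of its vertices is a corner of the box, a corner of the rectangle, or the crossing point of a line $g_T \pm h_T = \lambda$ with an axis-parallel line at an integral coordinate. In all three cases, the vertex is integral. Moving $(g_T, h_T)$ to such a vertex for each $T$ gives a point $p' \in kD_H \cap \Gamma$ with $\psi_k(p') \geq w$. By Lemma~\ref{lem:explicit-idp}, the vector $\psi_k(p')$ is a sum of $k$ columns of $W$.

\paragraph{Hardness.}
Let $w := \psi_2(z_H)$, with $z_H$ as in the proof of Theorem~\ref{thm:explicit}. By Lemma~\ref{lem:explicit-idp}, two columns suffice to cover $w$. In every column, the two entries for $r_v$ and $b_v$ sum to at most $1$, and the two entries for $g_T$, as well as the two for $h_T$, sum to $6$. The corresponding sums in $w$ are $2$ and $12$. Hence one column does not suffice, and any two columns that cover $w$ sum to exactly $w$.

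An optimal cover therefore expresses $z_H$ as a sum of two points of $D_H \cap \Gamma$. As in the proof of Theorem~\ref{thm:explicit}, this yields a coloring of $H$ with at most four colors and without monochromatic edges. Theorem~\ref{thm:drs} completes the proof. \qed

\end{document}
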